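\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\def\ZZ{{\mathbf Z}}
\def\NN{{\mathbf N}}
\def\FF{{\mathbf F}}
\def\QQ{{\mathbf Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Bernstein-Sato polynomials via the geometric series]
{Bernstein-Sato polynomials in positive characteristic via the geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 13A35; Secondary 13N10, 14F10.}

\begin{abstract}
Musta\c{t}\u{a} attached a sequence of Bernstein-Sato polynomials to a
hypersurface in positive characteristic, and proved that their roots are the
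truncated base $p$ expansions of the $F$-jumping exponents. We give a short,
elementary proof. Expanding $1/(f-t)$ in powers of $1/t$ turns the $D$-module
of the graph of $f$ into a module of sequences, in which the $\delta$-function
is $(1,f,f^2,\ldots)$, the variable $t$ is the shift, and all Euler operators
are diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the main theorem of \cite{Mus}, which
recovers the $F$-jumping exponents of a function $f$ on a regular scheme
${\rm Spec}(R)$ from a $D$-module supported on its graph. This module and its
distinguished element are
$$B_f=R[t]_{f-t}/R[t],\qquad \delta=\Big[\frac{1}{f-t}\Big].$$

The model for the theorem comes from characteristic zero. There one forms
$M_f=D_R[\partial_tt]\cdot\delta$, and obtains the Bernstein-Sato polynomial as
the minimal polynomial of $-\partial_tt$ on $M_f/tM_f$ (see \cite{Mal}). By
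\cite{ELSV}, it vanishes at $-\lambda$ whenever the multiplier ideals of $f$
jump at $\lambda\in(0,1]$.

From now on, $R$ is a regular $F$-finite ring of characteristic $p>0$, and
$f\in R$ is a nonzerodivisor. This includes the setting of \cite{Mus}, where
$R$ is a domain and $f\neq0$. Let $e\geq1$ and $q=p^e$. The ring
$D_R^e={\rm End}_{R^q}(R)$ acts on $R[t]$ through the coefficients, and the
\emph{Euler operators} $\theta_m=\partial_t^{[m]}t^m$ act by
$\theta_m\bullet at^r=\binom{r+m}{m}at^r$ for $a\in R$. If $P$ lies in $D_R^e$,
or if $P=\theta_{p^i}$ with $i<e$, then $P$ is linear over $R^q[t^q]$. Its action
on $R[t]_{f-t}$, and hence on $B_f$, is given by
\begin{equation}\label{eq_loc}
P\bullet\frac{g}{(f-t)^{kq}}=\frac{P\bullet g}{(f-t)^{kq}}
\qquad(g\in R[t],\ k\geq0).
\end{equation}
One puts
$$M_f^e=D_R^e[\theta_1,\theta_p,\ldots,\theta_{p^{e-1}}]\cdot\delta.$$
We will see that $tM_f^e$ is a submodule of $M_f^e$.

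For $r\in\ZZ$, let $d_i(r)\in\FF_p$ be the class of $\lfloor r/p^i\rfloor$.
When $r\geq0$, this is the digit of $p^i$ in the base $p$ expansion of $r$. The
\emph{Bernstein-Sato polynomial} $b_f^{(e)}\in\QQ[s]$ is the product of the
factors $s-\frac{m}{q}$, over those $m\in\{0,\ldots,q-1\}$ for which some
nonzero $w\in M_f^e/tM_f^e$ satisfies
$$\theta_{p^i}\cdot w=-d_i(m)\,w\quad\text{for}\ \ 0\leq i<e.$$
(In \cite{Mus} the integer $m=i_1+i_2p+\cdots+i_ep^{e-1}$ is recorded as the
tuple $(i_1,\ldots,i_e)$.) The role of the multiplier ideals is taken by the
test ideals $\tau(f^\lambda)$ of Hara and Yoshida \cite{HY}, whose jumps are
the \emph{$F$-jumping exponents} of $f$.

\begin{theorem*}[{\cite[Theorem 6.7]{Mus}}]
For every $e\geq1$, the polynomial $b_f^{(e)}$ has simple roots, and its set of
roots is
$$\left\{\frac{\lceil p^e\lambda\rceil-1}{p^e}\ \Big|\
\lambda\in(0,1]\ \text{is an $F$-jumping exponent of}\ f\right\}.$$
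\end{theorem*}

The difficulty lies in computing $M_f^e/tM_f^e$. In \cite[\S\S4--6]{Mus} this
is done by establishing a list of identities between divided power operators,
decomposing $D$-modules into eigenspaces, constructing for each $e$ an
eigenbasis of $B_f$ from its unit $F$-module structure, and working out
$\delta$ and the action of $t$ in that basis. We replace all of these steps by
the expansion
\begin{equation}\label{eq_geom}
\frac{1}{f-t}=-\sum_{n\geq0}f^n\,t^{-n-1}.
\end{equation}
The powers of $t$ are already eigenvectors of every Euler operator, so no basis
has to be found. Multiplication by $t$ shifts the coefficients, so no
commutation relation is needed. One reads off that $M_f^e$ and $tM_f^e$ consist
of the sequences of coefficients $(P_n\bullet f^n)_n$ and
$(P_n\bullet f^{n+1})_n$, respectively, where $(P_n)_n$ is a $q$-periodic
sequence in $D_R^e$.

Let us indicate how this relates to other work. The theorem was extended to
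Cartier modules by Blickle and St\"abler \cite{BSt} and to arbitrary ideals by
Quinlan-Gallego \cite{QG}. As in \cite{Mus}, both use a Frobenius structure on
the module supported on the graph. The interpretation of the operators
$-\theta_{p^i}$ as digit functions on $\ZZ_p$ is due to Bitoun \cite{Bit}, who
quotes the computation of $M_f^e/tM_f^e$ from \cite{Mus}; see \cite{Tak} for a
recent extension of his theory. Closest to our point of view is the work of
Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ}, which also covers
singular rings. They construct a module generated by a symbol $f^s$ over the
locally constant functions $\ZZ_p\to R_f$, and prove that it is isomorphic to
$B_f[f^{-1}]$. Our sequences can be thought of as lists of values at
$s=0,1,2,\ldots$, and the idea of substituting integers for $s$ in this context
goes back to \cite{MTW}. Here, however, the sequences come from an inclusion of
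rings, so there is no module $f^s$ to construct and no comparison isomorphism
to prove. Passing from a series to its sequence of coefficients is of course
classical. What we contribute is its use in computing $M_f^e/tM_f^e$.

The note is organized in three further sections. In \S2 we recall the
definition of test ideals and prove the two known facts about them that we
need. In \S3 we embed $B_f$ in the module of sequences. In \S4 we compute
$M_f^e/tM_f^e$ and deduce the theorem. Beyond elementary commutative algebra,
we use only Krull's Intersection Theorem and Kunz's theorem \cite{Kunz} that
the Frobenius morphism of a regular ring is flat. In particular, the
discreteness and rationality of the $F$-jumping exponents, proved in
\cite{BMS2}, play no role.

\section{Test ideals and differential operators}

The results and arguments in this section are standard (see \cite{AMBL},
\cite[\S2]{BMS1} and \cite[Lemmas 2.1 and 2.2]{BMS2}). They are quoted in
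\cite{Mus}; we include proofs in order to be self-contained.

For an ideal $J$, let $J^{[q]}$ be the ideal generated by the $q$-th powers of
the elements of $J$. By flatness, the injection $R/(J:g)\to R/J$ given by
multiplication by $g\in R$ stays injective after base change by Frobenius. In
other words,
\begin{equation}\label{eq_colon}
(J^{[q]}:g^q)=(J:g)^{[q]}.
\end{equation}
In particular $g^q\in J^{[q]}$ if and only if $g\in J$, and therefore
\begin{equation}\label{eq_faithful}
I^{[q]}\subseteq J^{[q]}\iff I\subseteq J.
\end{equation}

\begin{lemma}\label{lem_root}
Let $g\in R$ and $q=p^e$. There is a smallest ideal $J$ such that
$g\in J^{[q]}$, and it satisfies $J^{[q]}=D_R^e\bullet g$.
\end{lemma}

\begin{proof}
The $R^q$-module $R$ is finite and flat, hence projective. Thus there are
finitely many $y_j\in R$ and $R^q$-linear maps $\phi_j\colon R\to R^q$ such that
$g=\sum_j\phi_j(g)y_j$. Write $\phi_j(g)=a_j^q$, and let $J$ be generated by
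the $a_j$. Since $\phi_j\in D_R^e$ and $D_R^e\bullet g$ is an ideal, we have
$g\in J^{[q]}\subseteq D_R^e\bullet g$. Every ideal of the form $I^{[q]}$ is
stable under $D_R^e$, so $g\in I^{[q]}$ implies
$J^{[q]}\subseteq D_R^e\bullet g\subseteq I^{[q]}$. This gives $J\subseteq I$
by (\ref{eq_faithful}), and taking $I=J$ gives $J^{[q]}=D_R^e\bullet g$.
\end{proof}

The ideal in the lemma is denoted by $(g)^{[1/q]}$. By (\ref{eq_faithful}) we
have $(g^p)^{[1/pq]}=(g)^{[1/q]}$. For a real number $\lambda\geq0$ we have
$\lceil\lambda pq\rceil\leq p\lceil\lambda q\rceil$, so the ideals
$(f^{\lceil\lambda q\rceil})^{[1/q]}$ increase with $q$. As in \cite{BMS1} and
\cite{Mus}, the \emph{test ideal} $\tau(f^\lambda)$ is defined to be their
union. If $\lambda=m/q$ with $m\in\NN$, then the chain is constant from $q$ on.
Hence Lemma~\ref{lem_root} gives
\begin{equation}\label{eq_test}
D_R^e\bullet f^m=\tau(f^{m/q})^{[q]}.
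\end{equation}

The ideals $\tau(f^\lambda)$ decrease as $\lambda$ grows. A number $\lambda>0$
is an \emph{$F$-jumping exponent} if $\tau(f^\mu)\neq\tau(f^\lambda)$ for all
$0\leq\mu<\lambda$.

\begin{lemma}\label{lem_jump}
For $0\leq a<b$, we have $\tau(f^a)\neq\tau(f^b)$ if and only if $(a,b]$
contains an $F$-jumping exponent of $f$.
\end{lemma}

\begin{proof}
The ``if'' part holds because the test ideals decrease. For the converse, put
$J=\tau(f^b)$ and $\lambda=\inf\{\mu\geq0\mid\tau(f^\mu)\subseteq J\}$, so that
$\lambda\leq b$. It suffices to show that $\tau(f^\lambda)\subseteq J$. Indeed,
then $\lambda>a$ because $\tau(f^a)\not\subseteq J$, and $\lambda$ is an
$F$-jumping exponent by its minimality.

Given a power $q$ of $p$, let $m=\lceil\lambda q\rceil$ and $I=(J^{[q]}:f^m)$.
For every power $q'$ of $p$ we have $(mq'+1)/qq'>\lambda$, so
$f^{mq'+1}\in J^{[qq']}$ by (\ref{eq_test}). By (\ref{eq_colon}), this says that
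$f\in I^{[q']}$. Hence $f\in\bigcap_kI^k$, and Krull's Intersection Theorem
gives $x\in I$ with $(1-x)f=0$. As $f$ is a nonzerodivisor, we get $I=R$, that
is, $(f^m)^{[1/q]}\subseteq J$. Since $q$ was arbitrary,
$\tau(f^\lambda)\subseteq J$.
\end{proof}

\section{The $D$-module $B_f$ as a module of sequences}

Let $L=R((t^{-1}))$ be the ring of formal series $\sum_ra_rt^r$, with $a_r\in R$
and $a_r=0$ for $r\gg0$. It contains $R[t]$, and $f-t$ is invertible in $L$, with
inverse given by (\ref{eq_geom}). Hence $R[t]_{f-t}\subseteq L$, and
$$B_f\subseteq L/R[t]=R^{\NN},$$
where we identify a sequence $(u_n)_{n\geq0}$ in $R$ with the class of
$-\sum_{n\geq0}u_nt^{-n-1}$.

\begin{lemma}\label{lem_seq}
We have $\delta=(f^n)_n$. If $u=(u_n)_n\in B_f$, $P\in D_R^e$ and $0\leq i<e$,
then
$$t\cdot u=(u_{n+1})_n,\qquad P\cdot u=(P\bullet u_n)_n,\qquad
\theta_{p^i}\cdot u=(-d_i(n)\,u_n)_n.$$
\end{lemma}

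\begin{proof}
The formula for $\delta$ is (\ref{eq_geom}), and the one for $t$ is clear. Write
a given $n\geq0$ as $ap^i+b$, with $0\leq b<p^i$. From
$(1+x)^n=(1+x^{p^i})^a(1+x)^b$ in $\FF_p[x]$, and from
$-n-1=(-a-1)p^i+(p^i-1-b)$, we get
\begin{equation}\label{eq_digit}
\binom{n}{p^i}=d_i(n)\qquad\text{and}\qquad d_i(-n-1)+1=-d_i(n)
\end{equation}
in $\FF_p$. By the first equality, our operators act on $R[t]$ by
$$P\bullet\sum_ra_rt^r=\sum_r(P\bullet a_r)t^r,\qquad
\theta_{p^i}\bullet\sum_ra_rt^r=\sum_r(d_i(r)+1)a_rt^r.$$
The same formulas define additive operators on $L$. These commute with $f^q$,
and also with $t^q$, since $d_i(r+q)=d_i(r)$. They therefore commute with the
unit $(f-t)^q=f^q-t^q$, so on $R[t]_{f-t}$ they agree with the action
(\ref{eq_loc}). It remains to take the coefficient of $t^{-n-1}$ and to use the
second equality in (\ref{eq_digit}).
\end{proof}

\section{Bernstein-Sato polynomials and $F$-jumping exponents}

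We can now compute $M_f^e/tM_f^e$. The statement below is that of
\cite[Lemma 6.4 and Corollary 6.5]{Mus}.

\begin{proposition}\label{prop_quot}
The subgroup $tM_f^e$ is a
$D_R^e[\theta_1,\ldots,\theta_{p^{e-1}}]$-submodule of $M_f^e$, and there is a
$D_R^e$-linear isomorphism
$$M_f^e/tM_f^e\simeq\bigoplus_{m=0}^{q-1}
(D_R^e\bullet f^m)/(D_R^e\bullet f^{m+1})$$
under which $\theta_{p^i}$, for $0\leq i<e$, acts on the $m$-th summand by
$-d_i(m)$.
\end{proposition}

\begin{proof}
Let $A$ be the ring of sequences $(P_n)_{n\geq0}$ in $D_R^e$ with
$P_{n+q}=P_n$, acting on $R^{\NN}$ term by term. By Lemma~\ref{lem_seq}, the
elements of $D_R^e$ act on $B_f$ as the constant sequences in $A$, and
$-\theta_{p^i}$ acts as $(d_i(n))_n\in A$. These sequences generate the ring $A$,
because
$$n\longmapsto\prod_{i=0}^{e-1}\Big(1-\big(d_i(n)-d_i(m)\big)^{p-1}\Big)$$
is the indicator function of the class of $m$ modulo $q$. Therefore
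$$M_f^e=A\cdot\delta=\{(P_n\bullet f^n)_n\mid(P_n)_n\in A\}.$$
Now $t$ is the shift, and $(P_n)_n\mapsto(P_{n+1})_n$ is a bijection of $A$.
Hence
$$tM_f^e=\{(P_n\bullet f^{n+1})_n\mid(P_n)_n\in A\}=A\cdot f\delta,$$
which is an $A$-submodule of $M_f^e$.

Since the $P_n$ commute with $f^q$, every $u\in M_f^e$ satisfies
$u_{n+q}=f^qu_n$. Thus the map $u\mapsto(u_0,\ldots,u_{q-1})$ is injective on
$M_f^e$. As $P_0,\ldots,P_{q-1}$ are arbitrary, it takes $M_f^e$ onto
$\bigoplus_{m<q}D_R^e\bullet f^m$ and $tM_f^e$ onto
$\bigoplus_{m<q}D_R^e\bullet f^{m+1}$. This gives the isomorphism, and the
operators act as stated by Lemma~\ref{lem_seq}.
\end{proof}

\begin{proof}[Proof of the Theorem]
The roots of $b_f^{(e)}$ are simple by definition. An integer
$m\in\{0,\ldots,q-1\}$ is determined by $d_0(m),\ldots,d_{e-1}(m)$, so the
summands in Proposition~\ref{prop_quot} are exactly the common eigenspaces of
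$\theta_1,\ldots,\theta_{p^{e-1}}$. Using this, then (\ref{eq_test}) and
(\ref{eq_faithful}), and finally Lemma~\ref{lem_jump}, we obtain
\begin{align*}
b_f^{(e)}(m/q)=0
&\iff D_R^e\bullet f^m\neq D_R^e\bullet f^{m+1}\\
&\iff \tau(f^{m/q})\neq\tau(f^{(m+1)/q})\\
&\iff \big(\tfrac{m}{q},\tfrac{m+1}{q}\big]\
\text{contains an $F$-jumping exponent}.
\end{align*}
These $q$ intervals partition $(0,1]$, and $\lambda$ lies in the one with
$m=\lceil q\lambda\rceil-1$.
\end{proof}

\begin{example}
Let $f=x^2\in R=\FF_3[x]$ and $e=1$, so that $\delta=(1,x^2,x^4,x^6,\ldots)$.
We have $D_R^1\bullet x^k=(x^{3\lfloor k/3\rfloor})$. Keeping the first three
terms of a sequence identifies $M_f^1$ with $R\oplus R\oplus(x^3)$, and $tM_f^1$
with $R\oplus(x^3)\oplus(x^6)$. The roots of $b_f^{(1)}$ are thus $\frac13$ and
$\frac23$. They come from the $F$-jumping exponents $\frac12$ and $1$.
\end{example}

\begin{remark}
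The proofs of Lemma~\ref{lem_seq} and Proposition~\ref{prop_quot} apply to any
element $f$ of any commutative $\FF_p$-algebra. The hypotheses on $R$ and $f$
enter only in \S2. The theorem itself does need a hypothesis on $f$ beyond
$f\neq0$ when $R$ is not a domain. For $R=\FF_p\times\FF_p$ and $f=(1,0)$, the
proposition shows that $0$ is a root of $b_f^{(e)}$, while
$\tau(f^\lambda)=(f)$ for all $\lambda>0$.
\end{remark}

\begin{thebibliography}{AMBL}

\bibitem[AMBL]{AMBL}
J.~\`Alvarez Montaner, M.~Blickle and G.~Lyubeznik, Generators of $D$-modules
in positive characteristic, \emph{Math. Res. Lett.} \textbf{12} (2005),
459--473.

\bibitem[Bit]{Bit}
T.~Bitoun, On a theory of the $b$-function in positive characteristic,
\emph{Selecta Math. (N.S.)} \textbf{24} (2018), 3501--3528.

\bibitem[BMS1]{BMS1}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, Discreteness and rationality of
$F$-thresholds, \emph{Michigan Math. J.} \textbf{57} (2008), 43--61.

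\bibitem[BMS2]{BMS2}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, $F$-thresholds of
hypersurfaces, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6549--6565.

\bibitem[BSt]{BSt}
M.~Blickle and A.~St\"abler, Bernstein-Sato polynomials and test modules in
positive characteristic, \emph{Nagoya Math. J.} \textbf{222} (2016), 74--99.

\bibitem[ELSV]{ELSV}
L.~Ein, R.~Lazarsfeld, K.~E.~Smith and D.~Varolin, Jumping coefficients of
multiplier ideals, \emph{Duke Math. J.} \textbf{123} (2004), 469--506.

\bibitem[HY]{HY}
N.~Hara and K.-i.~Yoshida, A generalization of tight closure and multiplier
ideals, \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 3143--3174.

\bibitem[JNQ]{JNQ}
J.~Jeffries, L.~N\'u\~nez-Betancourt and E.~Quinlan-Gallego, Bernstein-Sato
theory for singular rings in positive characteristic, \emph{Trans. Amer. Math.
Soc.} \textbf{376} (2023), 5123--5180.

\bibitem[Ku]{Kunz}
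E.~Kunz, Characterizations of regular local rings of characteristic $p$,
\emph{Amer. J. Math.} \textbf{91} (1969), 772--784.

\bibitem[Mal]{Mal}
B.~Malgrange, Polyn\^omes de Bernstein-Sato et cohomologie \'evanescente,
\emph{Ast\'erisque} \textbf{101--102} (1983), 243--267.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, Bernstein-Sato polynomials in positive characteristic,
\emph{J. Algebra} \textbf{321} (2009), 128--151; arXiv:0711.3794.

\bibitem[MTW]{MTW}
M.~Musta\c{t}\u{a}, S.~Takagi and K.-i.~Watanabe, $F$-thresholds and
Bernstein-Sato polynomials, \emph{European Congress of Mathematics},
Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem[QG]{QG}
E.~Quinlan-Gallego, Bernstein-Sato theory for arbitrary ideals in positive
characteristic, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 1623--1660.

\bibitem[Tak]{Tak}
D.~Takeuchi, Bernstein--Sato theory for $D$-modules in positive characteristic,
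preprint (2026), arXiv:2604.14584.

\end{thebibliography}

\end{document}
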